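\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\T{\mathbb T}
\def\eps{\varepsilon}

\title[NLS with white noise potential without modified energies]
{The two dimensional nonlinear Schr\"odinger equation with spatial white noise potential: a proof without modified energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of N.~Tzvetkov and N.~Visciglia on the defocusing NLS on $\T^2$ with a white noise potential: almost surely, the renormalized solutions of the mollified equations converge to the unique global solution of the limit equation. The proof covers the cubic and all higher powers at once. It rests on an elementary space-time inequality for the free Schr\"odinger operator and on a single Gronwall estimate in $L^2$.
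\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}
This note concerns the Cauchy problem
\begin{equation}\label{NLS}
i\partial_t u=\Delta u+\xi u+\lambda u|u|^p,\qquad u(0)=u_0,\qquad (t,x)\in\R\times\T^2,
\end{equation}
where $\T^2=(\R/2\pi\Z)^2$, $p\geq2$, $\lambda\leq0$, and $\xi$ is a real white noise of mean zero. The noise and the field $Y=\Delta^{-1}\xi$ are given by
$$
\xi=\sum_{n\neq0}g_n e^{in\cdot x},\qquad Y=-\sum_{n\neq0}\frac{g_n}{|n|^2}e^{in\cdot x}.
$$
The $g_n$, $n\in\Z^2\setminus\{0\}$, are standard complex Gaussians on a probability space $\Omega$, independent except for the constraint $g_{-n}=\overline{g_n}$.

Fix a real smooth function $\chi$ of integral one supported in $\{|x|<1/2\}$, and let $\rho=\hat\chi$. For $\eps\in(0,1]$ put $\chi_\eps=\eps^{-2}\chi(\cdot/\eps)$ and
$$
\xi_\eps=\chi_\eps*\xi,\qquad Y_\eps=\chi_\eps*Y,\qquad
C_\eps=\E|\nabla Y_\eps(x)|^2=\sum_{n\neq0}\frac{|\rho(\eps n)|^2}{|n|^2}.
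$$
One gives a meaning to \eqref{NLS} by letting $\eps\to0$ in
\begin{equation}\label{NLSeps}
i\partial_t u_\eps=\Delta u_\eps+\xi_\eps u_\eps+\lambda u_\eps|u_\eps|^p,\qquad u_\eps(0)=e^{Y-Y_\eps}u_0 .
\end{equation}
The following theorem is due to Tzvetkov and Visciglia, who proved it in \cite{TV1} for $p\in[2,3]$ and in \cite{TV2} for all $p\geq 2$. Our purpose is to give a simpler proof.

\begin{theorem}\label{thmu}
Let $p\geq2$ and $\lambda\leq0$. There is an event $\Sigma$ of probability one with the following property. If $\omega\in\Sigma$ and $e^{Y}u_0\in H^2$, then \eqref{NLSeps} has a unique solution $u_\eps\in\mathcal C(\R;H^2)$, and there is $v\in\bigcap_{\gamma<2}\mathcal C(\R;H^\gamma)$ such that, for all $T>0$,
\begin{align}
\lim_{\eps\to0}\ \sup_{|t|\leq T}\big\|e^{iC_\eps t}e^{Y_\eps}u_\eps(t)-v(t)\big\|_{H^\gamma}&=0, &&\gamma\in[0,2),\label{conv1}\\
\lim_{\eps\to0}\ \sup_{|t|\leq T}\big\||u_\eps(t)|-e^{-Y}|v(t)|\big\|_{H^\gamma\cap L^\infty}&=0, &&\gamma\in[0,1).\label{conv2}
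\end{align}
\end{theorem}

The event $\Sigma$ does not depend on the datum, which may therefore be random.

\begin{remark}
In \cite{TV1,TV2} the phase in \eqref{conv1} is printed as $e^{-iC_\eps t}$. This is a misprint: by \eqref{conj} below, it is $e^{iC_\eps t}$ that produces the equation \eqref{Veps} studied in those papers. The same sign as ours appears in \cite{DLTV}. Moreover, \cite{TV1} writes $\rho^2$ instead of $|\rho|^2$ in $C_\eps$. The two constants coincide for even $\chi$. In general they differ by the convergent Riemann sum $2\sum_n|n|^{-2}(\operatorname{Im}\rho(\eps n))^2$, so Theorem~\ref{thmu} holds with either of them.
\end{remark}

The cubic case $p=2$, with convergence in probability, goes back to Debussche and Weber \cite{DW}. For $p>2$ the difficulty is to control the $H^2$ norm of $e^{Y_\eps}u_\eps$. In \cite{TV1} this is done by means of a modified energy and the Br\'ezis--Gallou\"et inequality \cite{BG}. In \cite{TV2} the same energy is combined with Strichartz estimates for the propagator of the random linear equation. That method has been carried over to the plane \cite{DLTV} and to large tori \cite{LT}. A second line of work constructs the operator $\Delta+\xi$ by paracontrolled calculus and proves Strichartz estimates for it \cite{GUZ,MZ,MZ2,Za}. In this way Zachhuber \cite{Za} obtains global well-posedness in the domain of that operator for even integers $p$. The proof below needs no modified energy, no estimate for a random propagator and no paracontrolled calculus.

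\subsection{The gauge transform and the method}
We use the change of unknown of Hairer and Labb\'e \cite{HL}, as is done in \cite{DW,TV1}. Set
$$
v_\eps=e^{iC_\eps t}e^{Y_\eps}u_\eps,\qquad v_0=e^Yu_0,\qquad Z_\eps=|\nabla Y_\eps|^2-C_\eps .
$$
Since $\Delta Y_\eps=\xi_\eps$, we have
\begin{equation}\label{conj}
e^{Y_\eps}(\Delta+\xi_\eps-C_\eps)(e^{-Y_\eps}w)=\Delta w-2\nabla Y_\eps\cdot\nabla w+Z_\eps w .
\end{equation}
Hence \eqref{NLSeps} is equivalent to
\begin{equation}\label{Veps}
i\partial_tv_\eps=\Delta v_\eps+F_\eps(v_\eps),\qquad v_\eps(0)=v_0,
\end{equation}
where
$$
F_\eps(w)=-2\nabla Y_\eps\cdot\nabla w+Z_\eps w+\lambda e^{-pY_\eps}w|w|^p .
$$
We shall see that $Z_\eps$ tends to the Wick square of $\nabla Y$, that is, to
\begin{equation}\label{Zdef}
Z=\ :\!|\nabla Y|^2\!:\ =-\sum_{m,n\neq0}\frac{m\cdot n}{|m|^2|n|^2}\big(g_mg_n-\E(g_mg_n)\big)e^{i(m+n)\cdot x}.
\end{equation}
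Let $F$ be defined like $F_\eps$, with $(Y,Z)$ in place of $(Y_\eps,Z_\eps)$. The limit problem is
\begin{equation}\label{V}
i\partial_tv=\Delta v+F(v),\qquad v(0)=v_0 .
\end{equation}
By Lemma~\ref{cons}, it makes sense in $H^{-1}$ when $v$ is continuous with values in $H^\gamma$, $\gamma>1$. Theorem~\ref{thmu} will be deduced from the next statement, which is also due to \cite{TV1,TV2}. We record the rate that the proof gives.

\begin{theorem}\label{thmv}
Let $p\geq2$ and $\lambda\leq0$. There is an event $\Sigma$ of probability one such that, for $\omega\in\Sigma$ and $v_0\in H^2$, the following holds. Problem \eqref{Veps} has a unique solution $v_\eps\in\mathcal C(\R;H^2)$. Problem \eqref{V} has a solution $v\in\bigcap_{\gamma<2}\mathcal C(\R;H^\gamma)$, which is unique in $\mathcal C(\R;H^\gamma)$ for each $\gamma\in(1,2)$. For each $\gamma\in[0,2)$ there is $\theta=\theta(\gamma)>0$ such that
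\begin{equation}\label{rate}
\sup_{|t|\leq T}\|v_\eps(t)-v(t)\|_{H^\gamma}=O(\eps^\theta)\quad\text{as }\eps\to0,\quad\text{for all }T>0.
\end{equation}
\end{theorem}

Here is the idea of the proof. Write $\ell_\eps=1+|\ln\eps|$. The conservation laws bound $v_\eps$ in $H^1$, and so they bound $F_\eps(v_\eps)$ in $L^2$ by a power of $\ell_\eps$. We regard all of $F_\eps(v_\eps)$ as a source term in the \emph{free} equation. A deterministic inequality then bounds $\int_0^T\|v_\eps\|_{L^\infty}^q\,dt$ by a power of $\ell_\eps$ \emph{which does not depend on $q$}. Taking $q$ large and using H\"older's inequality, we get
$$
\int_0^T\|v_\eps\|_{L^\infty}^p\,dt\leq C\sqrt{\ell_\eps}
$$
before anything is known about the $H^2$ norm. Thus the usual Gronwall estimate for the $L^2$ distance between two solutions costs only $e^{C\sqrt{\ell_\eps}}=\eps^{-o(1)}$. We apply it three times. Comparing $v_\eps$ with its time translates gives the $H^2$ bound. Comparing it with $v_\eta$ gives convergence. Comparing it with an arbitrary solution of \eqref{V} gives uniqueness.

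The simplification comes from this order of the steps; the tools themselves are known. The $H^1$ bound, and the principle of beating a slowly diverging $H^2$ bound by the polynomial convergence of the coefficients, are from \cite{DW}. Estimating $\partial_tv$ in place of $\Delta v$ is Kato's device \cite{Ka}, used for this equation in \cite{DW,GUZ} when $p=2$, and in \cite{MZ2} in dimension one. That a small dispersive gain should give all powers was predicted in \cite{TV1} and confirmed in \cite{TV2}. Our deterministic inequality is an instance of the method of frequency dependent time intervals \cite{BGT,KT,ST}, which also underlies \cite{MZ,TV2}. We apply it directly to the nonlinear solution, as Koch and Tzvetkov \cite{KT} do for the Benjamin--Ono equation and as Burq, G\'erard and Tzvetkov \cite{BGT} do for the cubic NLS in dimension three. No result of these papers is assumed below.

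\subsection{Notations}
Function spaces are over $\T^2$, and $\langle n\rangle=(1+|n|^2)^{1/2}$. The constants implicit in $\lesssim$ are deterministic. The letter $C$ denotes a finite constant which may depend on $\omega$, $\chi$, $p$, $\lambda$, the Sobolev exponents, $\|v_0\|_{H^2}$ and an upper bound for $T$, but never on $\eps$. Since $\ell_\eps\geq1$, a factor $C\ell_\eps^k$ can be absorbed into $e^{C\sqrt{\ell_\eps}}$. The equations are invariant under $v(t)\mapsto\overline{v(-t)}$, so we only treat $t\geq0$.

\subsection{Plan of the paper}
Section~\ref{sprob} contains all the probability, and Section~\ref{sfacts} the product estimates and the $H^1$ bound. In Section~\ref{sH2} we prove the $L^2$ estimate and deduce the $H^2$ bound. Theorems~\ref{thmv} and~\ref{thmu} follow in Sections~\ref{sv} and~\ref{su}. The deterministic inequality is proved in Section~\ref{sdisp}, which is independent of the others.

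\section{Probabilistic estimates}\label{sprob}

Bounds of the following kind are known \cite{DW,TV1}. We obtain them for all $\eps$ simultaneously by integrating a derivative in $\eps$.

\begin{prop}\label{prob}
There is an event $\Sigma$ of probability one on which, for all $s\in(0,1)$ and $\eps\in(0,1]$, we have $Y\in H^s\cap L^\infty$, $Z\in H^{-1/2}$ and
\begin{gather}
\|Y_\eps-Y\|_{H^s\cap L^\infty}\leq C\eps^{(1-s)/2},\label{P1}\\
\|\nabla Y_\eps\|_{L^\infty}\leq C\ell_\eps^3,\qquad \|Z_\eps\|_{L^\infty}\leq C\ell_\eps^6,\label{P2}\\
\|Z_\eps-Z\|_{H^{-1/2}}\leq C\eps^{1/8}.\label{P3}
\end{gather}
\end{prop}

\begin{proof}
From the Fourier series, $\E\|Y\|_{H^s}^2<\infty$ for $s<1$, and $\E|Y(x)-Y(y)|^2\lesssim|x-y|^{3/2}$. So almost surely $Y\in\bigcap_{s<1}H^s$ and, by Kolmogorov's criterion for Gaussian fields, $Y$ is H\"older continuous of order $1/2$. The latter gives the $L^\infty$ part of \eqref{P1}. The $H^s$ part follows from $Y\in H^{(1+s)/2}$ and $|1-\rho(\eps n)|\lesssim(\eps|n|)^{(1-s)/2}$.

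The map $\eps\mapsto Y_\eps$ is smooth from $(0,1]$ to $C^\infty(\T^2)$. We denote $\partial_\eps$ by a dot.

\smallskip
\noindent{\em First step: $\E\|\nabla\dot Y_\eps\|_{L^\infty}\lesssim\ell_\eps/\eps$.}
For $j=1,2$, the real centered Gaussian field $G=\eps\,\partial_j\dot Y_\eps$ satisfies
$$
\E|G(x)|^2+\eps^2\,\E|\nabla G(x)|^2\leq\eps^2\sum_n(1+\eps^2|n|^2)|\nabla\rho(\eps n)|^2\lesssim1 .
$$
By Jensen's inequality, the embedding $W^{1,4}\subset L^\infty$ applied to $e^{\pm G}$, and the Cauchy--Schwarz inequality on $\Omega$,
$$
e^{4\E\|G\|_{L^\infty}}\leq\sum_\pm\E\|e^{\pm G}\|_{L^\infty}^4
\lesssim\sum_\pm\int_{\T^2}\E\big[e^{\pm4G}(1+|\nabla G|^4)\big]\lesssim\eps^{-4}.
$$
It remains to take logarithms.

\smallskip
\noindent{\em Second step: $\E\|\dot Z_\eps\|_{H^{-1/2}}\lesssim\eps^{-3/4}$.}
The variables $g_mg_n-\E(g_mg_n)$ are bounded in $L^2(\Omega)$. By Wick's formula they are orthogonal for distinct unordered pairs $\{m,n\}$. Therefore
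\begin{equation}\label{wick}
\E\Big\|\sum_{m,n\neq0}c_{m,n}\big(g_mg_n-\E(g_mg_n)\big)e^{i(m+n)\cdot x}\Big\|_{H^{-1/2}}^2
\lesssim\sum_{m,n\neq0}\frac{|c_{m,n}|^2}{\langle m+n\rangle}.
\end{equation}
The right-hand side is finite for $c_{m,n}=|m|^{-1}|n|^{-3/4}$. Indeed, as $\frac49+\frac89+\frac23=2$, Young's inequality bounds it by
$$
\big\|\langle n\rangle^{-1}\big\|_{l^{9/4}}\,\big\||n|^{-2}\big\|_{l^{9/8}}\,\big\||n|^{-3/2}\big\|_{l^{3/2}}<\infty .
$$
In particular the series \eqref{Zdef} converges in $L^2(\Omega;H^{-1/2})$. The series for $Z_\eps$ is obtained from it by inserting the factor $\rho(\eps m)\rho(\eps n)$, so $Z_\eps\to Z$ in that space by dominated convergence. By symmetry in $m$ and $n$, the series for $\dot Z_\eps$ is obtained by inserting $2\rho(\eps m)\,n\cdot\nabla\rho(\eps n)$. Its coefficients thus satisfy
$$
|c_{m,n}|\lesssim|m|^{-1}|\nabla\rho(\eps n)|\lesssim\eps^{-3/4}|m|^{-1}|n|^{-3/4},
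$$
and \eqref{wick} gives the claim.

\smallskip
\noindent{\em Conclusion.}
By the two steps, the random variable
$$
K=\int_0^1\Big(\ell_\eta^{-3}\|\nabla\dot Y_\eta\|_{L^\infty}+\eta^{-1/8}\|\dot Z_\eta\|_{H^{-1/2}}\Big)d\eta
$$
satisfies $\E K\lesssim\int_0^1(\eta^{-1}\ell_\eta^{-2}+\eta^{-7/8})\,d\eta<\infty$, so it is almost surely finite. Integrating over $[\eps,1]$ and over $[\delta,\eps]$, where $0<\delta<\eps$, we find
$$
\|\nabla Y_\eps-\nabla Y_1\|_{L^\infty}\leq K\ell_\eps^3,\qquad\|Z_\eps-Z_\delta\|_{H^{-1/2}}\leq K\eps^{1/8}.
$$
The first bound and $C_\eps\lesssim\ell_\eps$ give \eqref{P2}. The second shows that $Z_\delta$ converges almost surely, necessarily to $Z$, and gives \eqref{P3}.
\end{proof}

From now on $\omega\in\Sigma$ and $v_0\in H^2$ are fixed, and the argument is deterministic.

\section{Some preliminary facts}\label{sfacts}

We use the classical product rule
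\begin{equation}\label{prod}
\|fg\|_{H^\sigma}\lesssim\|f\|_{H^a}\|g\|_{H^b}\quad\text{if }\ a+b\geq0,\ \ \sigma\leq\min(a,b),\ \ \sigma<a+b-1 .
\end{equation}
We recall why it holds. With $c=-\sigma$, it says that $\int fgh$ is bounded on $H^a\times H^b\times H^c$ when $a+b+c>1$ and the pairwise sums of $a,b,c$ are nonnegative. For $a,b,c\geq0$ this follows from the H\"older and Sobolev inequalities. If, say, $a<0$, replace the Fourier coefficients by their moduli and use $\langle m+n\rangle^{|a|}\lesssim\langle m\rangle^{|a|}+\langle n\rangle^{|a|}$. This reduces the bound to the triples $(0,a+b,c)$ and $(0,b,a+c)$.

For $s\in(0,1)$, the square of the $H^s$ seminorm is equivalent to the double integral of $|f(x)-f(y)|^2|x-y|^{-2-2s}$. As the exponential is Lipschitz on bounded sets, \eqref{P1} implies
\begin{equation}\label{expY}
\sup_{\eps}\|e^{\mu Y_\eps}\|_{H^s\cap L^\infty}<\infty,\qquad\|e^{\mu Y_\eps}-e^{\mu Y}\|_{L^\infty}=O(\eps^{1/4})
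\end{equation}
for each $\mu\in\R$ and $s\in(0,1)$. We also have the pointwise inequality
\begin{equation}\label{lip}
\big|z_1|z_1|^p-z_2|z_2|^p\big|\lesssim(|z_1|^p+|z_2|^p)|z_1-z_2| .
\end{equation}

\begin{lemma}\label{cons}
Let $\gamma\in(1,2)$. The map $F:H^\gamma\to H^{-1}$ is Lipschitz on bounded sets, and there is $\kappa=\kappa(\gamma)>0$ such that
$$
\|F_\eps(w)-F(w)\|_{H^{-1}}\leq C\eps^\kappa(1+\|w\|_{H^\gamma})^{p+1}.
$$
\end{lemma}

\begin{proof}
Choose $s\in(2-\gamma,1)$. By \eqref{prod},
$$
\|\nabla f\cdot\nabla w\|_{H^{-1}}\lesssim\|f\|_{H^s}\|w\|_{H^\gamma},\qquad\|gw\|_{H^{-1}}\lesssim\|g\|_{H^{-1/2}}\|w\|_{H^\gamma}.
$$
For the linear terms, apply this with $(f,g)=(Y,Z)$ and with $(f,g)=(Y_\eps-Y,Z_\eps-Z)$, and use \eqref{P1} and \eqref{P3}. For the nonlinear term use \eqref{expY}, \eqref{lip} and $H^\gamma\subset L^\infty$.
\end{proof}

Since $p\geq2$, the function $z\mapsto z|z|^p$ is of class $C^3$, so $u\mapsto\xi_\eps u+\lambda u|u|^p$ is Lipschitz on bounded subsets of $H^2$. By the contraction principle, \eqref{NLSeps} has a unique maximal $H^2$ solution, and so does \eqref{Veps}. This solution is $C^1$ with values in $L^2$, and it is global unless its $H^2$ norm blows up in finite time. Until blow-up is excluded in Proposition~\ref{H2}, $[0,T]$ denotes any compact interval on which $v_\eps$ exists. The next bound follows \cite{DW}.

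\begin{prop}\label{H1}
For $t\in[0,T]$ we have $\|v_\eps(t)\|_{H^1}\leq C$ and $\|F_\eps(v_\eps(t))\|_{L^2}\leq C\ell_\eps^6$.
\end{prop}

\begin{proof}
Write \eqref{Veps} in the form
$$
ie^{-2Y_\eps}\partial_tv_\eps=\operatorname{div}(e^{-2Y_\eps}\nabla v_\eps)+e^{-2Y_\eps}\big(Z_\eps+\lambda e^{-pY_\eps}|v_\eps|^p\big)v_\eps .
$$
Pairing with $v_\eps$ and with $\partial_tv_\eps$ shows that $\int_{\T^2}e^{-2Y_\eps}|v_\eps|^2$ and
$$
\int_{\T^2}e^{-2Y_\eps}\Big(|\nabla v_\eps|^2-Z_\eps|v_\eps|^2-\frac{2\lambda}{p+2}e^{-pY_\eps}|v_\eps|^{p+2}\Big)
$$
are conserved. The first law and \eqref{expY} give $\|v_\eps\|_{L^2}\leq C$. Next, by \eqref{P3}, \eqref{prod} and \eqref{expY},
\begin{align*}
\Big|\int_{\T^2}Z_\eps e^{-2Y_\eps}|v_\eps|^2\Big|
&\lesssim\|Z_\eps\|_{H^{-1/2}}\|e^{-2Y_\eps}\|_{H^{7/8}}\big\||v_\eps|^2\big\|_{H^{2/3}}\\
&\leq C\|v_\eps\|_{H^{7/8}}^2\leq C\|v_\eps\|_{L^2}^{1/4}\|v_\eps\|_{H^1}^{7/4}.
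\end{align*}
In particular the energy at $t=0$ is at most $C$. Since $\lambda\leq0$, the second law gives $\|v_\eps\|_{H^1}^2\leq C+C\|v_\eps\|_{H^1}^{7/4}$, whence the $H^1$ bound. The bound on $F_\eps(v_\eps)$ then follows from \eqref{P2} and $H^1\subset L^{2p+2}$.
\end{proof}

\section{Stability in $L^2$ for the gauged NLS and $H^2$ a-priori bounds}\label{sH2}

Dispersion enters only through the following inequality, which is proved in Section~\ref{sdisp}. The point is that the power of $B$ does not grow with $q$.

\begin{prop}\label{disp}
Let $w\in\mathcal C([0,T];H^2)\cap\mathcal C^1([0,T];L^2)$ satisfy
$$
\|w(t)\|_{H^1}\leq A,\qquad\|(i\partial_t-\Delta)w(t)\|_{L^2}\leq B,\qquad t\in[0,T].
$$
Then for every $q\in[2,\infty)$, with a constant depending only on $q$,
$$
\int_0^T\|w(t)\|_{L^\infty}^q\,dt\lesssim(1+T)\,A^{q-2}(A+B)^2 .
$$
\end{prop}

By Proposition~\ref{H1} this applies to $v_\eps$ with $A=C$ and $B=C\ell_\eps^6$. With $q=24p$, H\"older's inequality in time gives
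\begin{equation}\label{key}
\int_0^T\|v_\eps\|_{L^\infty}^p\,dt\leq C\Big(\int_0^T\|v_\eps\|_{L^\infty}^{24p}\,dt\Big)^{1/24}\leq C\big(\ell_\eps^{12}\big)^{1/24}=C\sqrt{\ell_\eps}.
\end{equation}
We can now compare $v_\eps$ with any approximate solution of its equation.

\begin{prop}\label{stab}
Let $\gamma>1$, and let $w\in\mathcal C([0,T];H^\gamma)$ solve
$$
i\partial_tw=\Delta w+F_\eps(w)+R,\qquad R\in\mathcal C([0,T];H^{-1}).
$$
Set $r=w-v_\eps$ and $M=\int_0^T\|w\|_{L^\infty}^p\,dt$. Then, with $C$ independent of $w$ and $R$,
$$
\sup_{[0,T]}\|r\|_{L^2}^2\leq e^{C(\sqrt{\ell_\eps}+M)}\Big(\|r(0)\|_{L^2}^2+\int_0^T\|R\|_{H^{-1}}\|r\|_{H^1}\,dt\Big).
$$
\end{prop}

\begin{proof}
Since $Y_\eps$ is smooth, $z=e^{-Y_\eps}r$ belongs to $\mathcal C([0,T];H^1)\cap\mathcal C^1([0,T];H^{-1})$. Hence $\frac d{dt}\|z\|_{L^2}^2=2\operatorname{Im}\langle i\partial_tz,z\rangle$, where the bracket extends the $L^2$ scalar product. By \eqref{conj},
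$$
i\partial_tz=(\Delta+\xi_\eps-C_\eps)z+\lambda e^{-(p+1)Y_\eps}\big(w|w|^p-v_\eps|v_\eps|^p\big)+e^{-Y_\eps}R .
$$
The pairing of the first term with $z$ is real. For the second term we use \eqref{lip}. For the third we use $\|e^{-2Y_\eps}r\|_{H^1}\leq C\ell_\eps^3\|r\|_{H^1}$, which follows from \eqref{P2}. We get
$$
\frac d{dt}\|z\|_{L^2}^2\leq C\big(\|v_\eps\|_{L^\infty}^p+\|w\|_{L^\infty}^p\big)\|z\|_{L^2}^2+C\ell_\eps^3\|R\|_{H^{-1}}\|r\|_{H^1}.
$$
The $L^2$ norms of $z$ and $r$ are comparable uniformly in $\eps$, so Gronwall's lemma and \eqref{key} finish the proof.
\end{proof}

\begin{prop}\label{H2}
The solution $v_\eps$ is global, and for every $T>0$
$$
\sup_{[0,T]}\|v_\eps\|_{H^2}\leq e^{C\sqrt{\ell_\eps}}.
$$
\end{prop}

\begin{proof}
For small $h>0$, apply Proposition~\ref{stab} to $w=v_\eps(\cdot+h)$. Here $R=0$, and $M\leq C\sqrt{\ell_\eps}$ by \eqref{key} on $[0,T+h]$. Thus
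$$
\|v_\eps(t+h)-v_\eps(t)\|_{L^2}\leq e^{C\sqrt{\ell_\eps}}\|v_\eps(h)-v_\eps(0)\|_{L^2},\qquad t\in[0,T].
$$
Divide by $h$, let $h\to0$ and use \eqref{Veps}. This yields
$$
\|\Delta v_\eps(t)+F_\eps(v_\eps(t))\|_{L^2}\leq e^{C\sqrt{\ell_\eps}}\|\Delta v_0+F_\eps(v_0)\|_{L^2},
$$
and the bound follows from Proposition~\ref{H1}. As $C$ depends on $T$ only through an upper bound, the $H^2$ norm cannot blow up in finite time.
\end{proof}

This is weaker than the bound by a power of $\ell_\eps$ obtained in \cite{TV1,TV2}. It suffices here because
\begin{equation}\label{subpoly}
e^{C\sqrt{\ell_\eps}}=O(\eps^{-\delta})\quad\text{for every }\delta>0 .
\end{equation}

\section{Proof of Theorem~\ref{thmv}}\label{sv}

\subsection{Convergence of $v_\eps$}
Let $\eps/2\leq\eta\leq\eps$, so that $\ell_\eta\leq2\ell_\eps$. We apply Proposition~\ref{stab} to $w=v_\eta$. Then $r(0)=0$, and $M\leq C\sqrt{\ell_\eps}$ by \eqref{key}. The error is $R=F_\eta(v_\eta)-F_\eps(v_\eta)$. Lemma~\ref{cons}, with $\kappa=\kappa(3/2)$, and Proposition~\ref{H2} give $\|R\|_{H^{-1}}\leq\eps^\kappa e^{C\sqrt{\ell_\eps}}$. Since $\|r\|_{H^1}\leq C$, we obtain
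$$
\sup_{[0,T]}\|v_\eta-v_\eps\|_{L^2}\leq\eps^{\kappa/2}e^{C\sqrt{\ell_\eps}}.
$$
Let $\gamma\in[0,2)$ and $\theta=\kappa(2-\gamma)/8$. Interpolating with Proposition~\ref{H2} and using \eqref{subpoly}, we get
$$
\sup_{[0,T]}\|v_\eta-v_\eps\|_{H^\gamma}\leq\eps^{2\theta}e^{C\sqrt{\ell_\eps}}\leq C\eps^\theta .
$$
Summing along $\eps,\eps/2,\eps/4,\dots$ extends the bound $C\eps^\theta$ to all $\eta\in(0,\eps]$. Hence the whole family $v_\eps$ converges in $\mathcal C([0,T];H^\gamma)$, for all $T$ and all $\gamma<2$, and its limit $v$ satisfies \eqref{rate}. By Lemma~\ref{cons},
$$
F_\eps(v_\eps)-F(v)=\big(F_\eps(v_\eps)-F(v_\eps)\big)+\big(F(v_\eps)-F(v)\big)\longrightarrow0
$$
in $\mathcal C([0,T];H^{-1})$. Therefore $v$ solves \eqref{V}.

\subsection{Uniqueness for \eqref{V}}
Let $w\in\mathcal C([0,T];H^\gamma)$, $\gamma\in(1,2)$, be any solution of \eqref{V}. Proposition~\ref{stab} applies to $w$ with $R=F(w)-F_\eps(w)$ and $r(0)=0$. Here $M$ is finite and independent of $\eps$, because $H^\gamma\subset L^\infty$. By Lemma~\ref{cons} and Proposition~\ref{H1},
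$$
\sup_{[0,T]}\|w-v_\eps\|_{L^2}^2\leq C(w)\,\eps^{\kappa(\gamma)}e^{C\sqrt{\ell_\eps}}.
$$
The right-hand side tends to zero by \eqref{subpoly}, so $w=v$. \qed

\section{Proof of Theorem~\ref{thmu}}\label{su}

Since $v_\eps=e^{iC_\eps t}e^{Y_\eps}u_\eps$, only \eqref{conv2} remains to be shown. We have $|u_\eps|=e^{-Y_\eps}|v_\eps|$. By \eqref{expY} and \eqref{rate} with $\gamma>1$, this converges to $e^{-Y}|v|$ uniformly on $[0,T]\times\T^2$. Given $\gamma\in[0,1)$, choose $\gamma<\sigma<s<1$. By \eqref{prod}, \eqref{expY}, the inequality $|\nabla|f||\leq|\nabla f|$ and Proposition~\ref{H1},
$$
\big\||u_\eps(t)|\big\|_{H^\sigma}\lesssim\|e^{-Y_\eps}\|_{H^s}\|v_\eps(t)\|_{H^1}\leq C .
$$
The limit $e^{-Y}|v(t)|$ inherits this bound. Interpolation between $L^2$ and $H^\sigma$ gives convergence in $H^\gamma$, uniformly on $[0,T]$. \qed

\section{Proof of Proposition~\ref{disp}}\label{sdisp}

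Let $S(t)=e^{-it\Delta}$. For $N=1,2,4,\dots$ let $\Pi_N$ be the orthogonal projection onto the frequencies in $[-N,N]^2$. Put $P_1=\Pi_1$, and $P_N=\Pi_N-\Pi_{N/2}$ for $N\geq2$.

\smallskip
\noindent{\em First step: free solutions on an interval of length $1/N$.}
We claim that
\begin{equation}\label{str}
\|S(t)\Pi_Nf\|_{L^2([0,1/N];L^\infty)}\lesssim N^{1/4}\|f\|_{L^2}.
\end{equation}
This is a crude form of the short time Strichartz estimate of \cite{BGT}, and Weyl differencing is enough to prove it. The operator $S(t)\Pi_N$ is the convolution with $(2\pi)^{-2}D(t,x_1)D(t,x_2)$, where $D(t,y)=\sum_{|k|\leq N}e^{i(tk^2+ky)}$. Expanding the square, we have
$$
|D(t,y)|^2\leq\sum_{|h|\leq2N}\Big|\sum_{k:\ |k|,|k+h|\leq N}e^{2ithk}\Big| .
$$
Let $0<|t|\leq1/N$, so that $|th|\leq2<\pi$. For $h\neq0$ the inner geometric sum is at most $\min(2N+1,|\sin(th)|^{-1})\lesssim N^{1/2}|th|^{-1/2}$. For $h=0$ it equals $2N+1$. Summing over $h$, we get
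$$
\|S(t)\Pi_N\|_{L^1\to L^\infty}\leq\sup_y|D(t,y)|^2\lesssim N|t|^{-1/2}.
$$
With $I=[0,1/N]$, expanding the square and using Young's inequality in time then gives
\begin{align*}
\Big\|\int_IS(-t)\Pi_N\phi(t)\,dt\Big\|_{L^2}^2
&\lesssim N\int_I\int_I\frac{\|\phi(t)\|_{L^1}\|\phi(s)\|_{L^1}}{|t-s|^{1/2}}\,ds\,dt\\
&\lesssim N^{1/2}\|\phi\|_{L^2(I;L^1)}^2 .
\end{align*}
This is the dual form of \eqref{str}.

\smallskip
\noindent{\em Second step: summation.}
Let $[a,b]\subset[0,T]$ have length at most $1/N$. For $t\in[a,b]$, Duhamel's formula reads
$$
P_Nw(t)=S(t-a)P_Nw(a)-i\int_a^tS(t-s)P_N(i\partial_t-\Delta)w(s)\,ds .
$$
Since $\|P_Nw(a)\|_{L^2}\lesssim A/N$, Minkowski's inequality and \eqref{str} give
$$
\|P_Nw\|_{L^2([a,b];L^\infty)}\lesssim N^{1/4}\Big(\frac AN+(b-a)B\Big)\leq N^{-3/4}(A+B).
$$
At most $(1+T)N$ such intervals are needed to cover $[0,T]$. Hence
$$
\int_0^T\|P_Nw\|_{L^\infty}^2\,dt\lesssim(1+T)N^{-1/2}(A+B)^2 .
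$$
On the other hand, the Cauchy--Schwarz inequality on the Fourier side gives $\|P_Nw(t)\|_{L^\infty}\lesssim N\|P_Nw(t)\|_{L^2}\lesssim A$ for every $t$. Consequently
$$
\|P_Nw\|_{L^q([0,T];L^\infty)}\lesssim N^{-1/(2q)}\big((1+T)A^{q-2}(A+B)^2\big)^{1/q},
$$
and the proposition follows by summing over dyadic $N$. \qed

\end{document}
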